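\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Bessel pair criterion for\\ Hardy and Hardy-Rellich inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghoussoub and Moradifam characterized, through an ordinary differential equation, the positive radial weights $V$ and $W$ on a ball $B\subset\R^n$, $n\geq 1$, for which
\[
\int_B V|\nabla u|^2dx\geq \int_B Wu^2dx
\]
and a companion Hardy-Rellich inequality hold on $C_0^\infty(B)$. We give a short proof of their full theorem. The fourth order part follows from one weight-free inequality on spheres, which we multiply by $V/r$ and integrate. Their extra condition for non-radial functions then appears in the form $(V/r)''\leq W/r$. The proof needs neither elliptic theory nor an expansion in spherical harmonics. Beyond calculus and linear ordinary differential equations, its only input is the Poincar\'e inequality on the sphere.
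\end{abstract}

\section{Introduction}

The constant in Hardy's inequality is sharp, and yet Brezis and V\'azquez \cite{BV} found room for a remainder term on bounded domains. Their work led to many potentials $P$ such that
\[
\int_\Omega|\nabla u|^2dx\geq \Big(\frac{n-2}{2}\Big)^2\int_\Omega\frac{u^2}{|x|^2}dx+\int_\Omega Pu^2dx
\qquad (n\geq 3),
\]
see \cite{ACR, FT}, and to similar refinements \cite{TZ} of the fourth order inequality
\begin{equation}\label{classical}
\int_\Omega|\Delta u|^2dx\geq \frac{n^2}{4}\int_\Omega\frac{|\nabla u|^2}{|x|^2}dx\qquad (n\geq 5).
\end{equation}
Ghoussoub and Moradifam \cite{GM} brought such results under a single criterion. The purpose of this paper is to prove that criterion in a short and self-contained way.

Throughout, $B$ is the ball of radius $R\in(0,\infty]$ about the origin of $\R^n$, $n\geq1$, and $V,W\in C^1(0,R)$ are positive. We regard them as functions of $r=|x|$, and a prime denotes $d/dr$. Following \cite{GM}, $(V,W)$ is called a {\it Bessel pair on $(0,R)$} if for some $c>0$ the equation
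\begin{equation}\tag{${\rm B}_{V,cW}$}
(r^{n-1}Vy')'+c\,r^{n-1}Wy=0
\end{equation}
has a positive solution on $(0,R)$. The supremum of these $c$ is denoted by $\beta(V,W;R)$. The two inequalities in question are
\begin{equation}\tag{H}\label{H}
\int_B V|\nabla u|^2dx\geq \int_B Wu^2dx
\end{equation}
and
\begin{equation}\tag{HR}\label{HR}
\int_B V|\Delta u|^2dx\geq \int_B W|\nabla u|^2dx+(n-1)\int_B\Big(\frac{V}{r^2}-\frac{V'}{r}\Big)|\nabla u|^2dx.
\end{equation}

\begin{theorem}[Ghoussoub-Moradifam]\label{main}
Suppose that
\begin{equation}\label{div}
\int_0^a\frac{dr}{r^{n-1}V(r)}=+\infty\qquad\hbox{for } 0<a<R.
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item $(V,W)$ is a Bessel pair on $(0,R)$ with $\beta(V,W;R)\geq 1$.
\item \eqref{H} holds for all $u\in C_0^\infty(B)$.
\end{enumerate}
Under the further assumption
\begin{equation}\label{growth}
\lim_{r\to0}r^\alpha V(r)=0\qquad\hbox{for some }\alpha<n-2,
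\end{equation}
they are also equivalent to:
\begin{enumerate}
\item[3.] \eqref{HR} holds for all radial $u\in C_0^\infty(B)$.
\end{enumerate}
If, besides \eqref{growth},
\begin{equation}\label{cond}
W-\frac{2V}{r^2}+\frac{2V'}{r}-V''\geq0\qquad\hbox{on }(0,R),
\end{equation}
they are also equivalent to:
\begin{enumerate}
\item[4.] \eqref{HR} holds for all $u\in C_0^\infty(B)$.
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{GM}, except that we do not need the assumption $\int_0^Rr^{n-1}V\,dr<\infty$, so the two sides of \eqref{H} are allowed to be infinite. Hypothesis \eqref{div} is written as in \cite[Theorem 2.1]{GM}; see Remark \ref{origin}. In \eqref{cond}, $V''$ may be understood either pointwise everywhere or as a distribution. The last integrand in \eqref{HR} need not have a sign, and its integral means the limit of the integrals over $\eps<|x|<R$. We shall see that this limit exists and is finite.

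The proof in \cite{GM} has three parts. Inequality \eqref{H} comes from a ground state substitution, justified at the origin by five integrability and limit estimates. The converse uses eigenvalue problems on annuli, Harnack's inequality, elliptic estimates and the method of supersolutions. For statement 4, $u$ is expanded in spherical harmonics as in \cite{TZ}, and the weighted integrals of each mode are integrated by parts and regrouped. The later extensions and variants of statement 4 in \cite{BGR, DLL, M} also rest on this expansion.

In section 2 we reduce the first two parts to one variable. The boundary term at the origin has a favourable sign, so it needs no estimate, and the converse is a compactness argument in the plane of solutions of $({\rm B}_{V,W})$. These are classical Jacobi-Sturm arguments \cite[Chapter XI]{Har}, and we claim no novelty for them. Modern forms of the ground state substitution can be found in \cite{HY, KKPZ}.

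The main simplification is in section 3. If $\tau$ is the tangential part of $\nabla u$ and $\|\cdot\|$ is the $L^2$ norm in the angular variable, then for each $r$,
\[
r^n\|\Delta u\|^2\geq r^n\big(\|u_{rr}\|^2+2\|\tau_r\|^2\big)
+(n-1)\big(r^{n-1}\|\nabla u\|^2\big)'-\big(r^n\|\tau\|^2\big)''.
\]
No weight occurs here. After we multiply by $V/r$ and integrate, the three terms on the right account for the three features of the theorem:
\begin{itemize}
\item the first is bounded below by Hardy's inequality along rays;
\item the second gives the last term of \eqref{HR}, because $-(V/r)'=V/r^2-V'/r$;
\item the third is controlled by \eqref{cond}, which says exactly that $(V/r)''\leq W/r$.
\end{itemize}

The closest earlier computation is due to Machihara, Ozawa and Wadade \cite{MOW}, who expand $\int|\Delta u|^2$ in radial and tangential derivatives without using harmonics. Huang and Ye \cite[Section 3.2]{HY} extend it to power weights, and formula \eqref{commute} below appears in their proof. Our use of Hardy's inequality on $\tau$ corresponds to its use on the quotients $f_k/r$ in \cite[Theorem 3.3]{GM}. What we add is to carry out the expansion on a single sphere, where the Poincar\'e inequality leaves only squares and exact derivatives, and to bring in the weight afterwards. We have not seen this formulation elsewhere.

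\section{Hardy inequalities for Bessel pairs}

We assume \eqref{div} from now on, and write $p=r^{n-1}V$ and $q=r^{n-1}W$. This section proves the first order part of Theorem \ref{main}.

\begin{theorem}\label{first}
Statements 1 and 2 are equivalent, and they hold if and only if $({\rm B}_{V,W})$ has a positive solution on $(0,R)$.
\end{theorem}

We need two lemmas about the one-dimensional inequality
\begin{equation}\label{ray}
\int_0^R p\,h'^2\,dr\geq\int_0^R q\,h^2\,dr.
\end{equation}

\begin{lemma}\label{direct}
If statement 1 holds, then \eqref{ray} holds for every $h\in C^1(0,R)$ that vanishes near $R$.
\end{lemma}

\noindent{\bf Proof:} Let $c>0$ and let $y>0$ solve $(py')'+cqy=0$. We first show that $y'\leq0$. Since $py'$ is decreasing, $p(a)y'(a)=\delta>0$ would give
\[
y(a)>y(a)-y(\eps)\geq\delta\int_\eps^a\frac{dr}{p}\qquad\hbox{for all }\eps\in(0,a),
\]
contrary to \eqref{div}. Now integrate the identity
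\[
p\,h'^2-cq\,h^2=p\Big(h'-\frac{y'}{y}h\Big)^2+\Big(\frac{py'}{y}h^2\Big)'
\]
over $(\eps,R)$. The last term contributes $-(py'h^2/y)(\eps)\geq0$, so $\int_\eps^Rph'^2\geq c\int_\eps^Rqh^2$. Let $\eps\to0$ and take the supremum over $c$. \hfill$\Box$

\begin{lemma}\label{converse}
If \eqref{ray} holds for every $h\in C_0^\infty(0,R)$, then $({\rm B}_{V,W})$ has a positive solution on $(0,R)$. In particular, statement 1 holds.
\end{lemma}

\noindent{\bf Proof:} By mollification, the symmetric form $Q(g,h)=\int_0^R(pg'h'-qgh)\,dr$ is non-negative on Lipschitz functions with compact support in $(0,R)$. Suppose a solution $y$ vanishes at two points $a<b$. For $g=y\mathbf{1}_{[a,b]}$, integration by parts gives $Q(g,h)=[py'h]_a^b$. Thus $Q(g,g)=0$, and by Cauchy-Schwarz $Q(g,h)=0$ for all $h$. Taking $h(a)=1$ and $h(b)=0$ gives $y'(a)=0$, so $y\equiv0$.

Let $a_j\downarrow0$ and choose solutions with $y_j(a_j)=0<y_j'(a_j)$. They have no second zero, so $y_j>0$ on $(a_j,R)$. Normalize them in the two-dimensional space of solutions. A subsequence then converges to a solution $y\geq0$ with $y\not\equiv0$. At a zero of $y$ we would also have $y'=0$, forcing $y\equiv0$. Hence $y>0$. \hfill$\Box$

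\medskip
\noindent{\bf Proof of Theorem \ref{first}:} Assume statement 1. Apply Lemma \ref{direct} to $h(r)=u(r\omega)$, integrate over $|\omega|=1$, and use $|u_r|\leq|\nabla u|$. This gives \eqref{H}. Conversely, \eqref{H} for $u=h(|x|)$ with $h\in C_0^\infty(0,R)$ is \eqref{ray}, and Lemma \ref{converse} applies. \hfill$\Box$

\begin{remark}\label{origin}\rm
Theorem 1.1 of \cite{GM} writes the integral in \eqref{div} over $(0,R)$. The divergence must take place at the origin, as in Theorem 2.1 there, and this is automatic under \eqref{growth}. Divergence at $R$ alone is not enough. For $n=R=1$, $V=(1-r)^2$ and $W=\frac14$, the function $(1-r)^{-1/2}$ solves $({\rm B}_{V,W})$. But for cut-off functions with $u=1$ on $|x|\leq1-\delta$ and $|u'|\leq2/\delta$, the left side of \eqref{H} is $O(\delta)$, while the right side is at least $(1-\delta)/2$.
\end{remark}

\section{Hardy-Rellich inequalities for Bessel pairs}

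Write $x=r\omega$ with $\omega$ in the unit sphere $S$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(S)$, for scalar or $\R^n$-valued functions, and let $\nabla_S$ and $\Delta_S$ be the gradient and Laplacian of $S$. For $n=1$, $S=\{\pm1\}$ carries the counting measure and both operators are zero. Given $u\in C_0^\infty(B)$, set
\[
\tau=\nabla u-u_r\,\omega=\frac1r\nabla_Su,\qquad
F(r)=r^{n-1}\|\nabla u\|^2,\qquad G(r)=r^n\|\tau\|^2.
\]
We treat radial functions first.

\begin{theorem}\label{radial}
Under \eqref{growth}, statements 1 and 3 are equivalent.
\end{theorem}

The next lemma serves both the radial and the non-radial case. It uses the Poincar\'e inequality on the sphere \cite[Chapter II]{Ch}: if $n\geq2$ and $f\in C^\infty(S)$ has mean $\bar f$, then $(n-1)\|f-\bar f\|^2\leq\|\nabla_Sf\|^2$. Since $\|\nabla_Sf\|^2=-\langle f-\bar f,\Delta_Sf\rangle$, Cauchy-Schwarz turns this into
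\begin{equation}\label{gap}
\|\Delta_Sf\|^2\geq(n-1)\|\nabla_Sf\|^2,
\end{equation}
which is also trivially true for $n=1$.

\begin{lemma}\label{sphere}
For $u\in C_0^\infty(B)$ and $0<r<R$,
\begin{equation}\label{key}
r^n\|\Delta u\|^2\geq r^n\big(\|u_{rr}\|^2+2\|\tau_r\|^2\big)+(n-1)F'-G'',
\end{equation}
with equality if $u$ is radial.
\end{lemma}

\noindent{\bf Proof:} Write $\Delta u=A+r^{-2}\Delta_Su$, where $A=u_{rr}+\frac{n-1}{r}u_r$, and put $T=\|\tau\|^2$. The two squares in the expansion of $r^n\|\Delta u\|^2$ satisfy
\begin{align}
r^n\|A\|^2&=r^n\|u_{rr}\|^2+(n-1)\big(r^{n-1}\|u_r\|^2\big)',\label{t1}\\
r^{n-4}\|\Delta_Su\|^2&\geq(n-1)r^{n-2}T,\label{t2}
\end{align}
the latter by \eqref{gap}. For the cross term, $\nabla_S$ commutes with $\partial_r$ and $\nabla_Su=r\tau$, so
\begin{equation}\label{commute}
\nabla_SA=r\tau_{rr}+(n+1)\tau_r+\frac{n-1}{r}\tau.
\end{equation}
Using $2\langle\tau_r,\tau\rangle=T'$ and $2\langle\tau_{rr},\tau\rangle=T''-2\|\tau_r\|^2$, we get
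\begin{align}
2r^{n-2}\langle A,\Delta_Su\rangle&=-2r^{n-1}\langle\nabla_SA,\tau\rangle\nonumber\\
&=2r^n\|\tau_r\|^2-r^nT''-(n+1)r^{n-1}T'-2(n-1)r^{n-2}T.\label{t3}
\end{align}
Add \eqref{t1}, \eqref{t2} and \eqref{t3}. The terms in $T$ sum to
\[
-r^nT''-(n+1)r^{n-1}T'-(n-1)r^{n-2}T=(n-1)(r^{n-1}T)'-(r^nT)'',
\]
and \eqref{key} follows because $\|\nabla u\|^2=\|u_r\|^2+T$. For radial $u$, both sides of \eqref{t2} vanish. \hfill$\Box$

\medskip
We now bring in the weight. Assume \eqref{growth}, and put $U=V/r$ and $\gamma=n-2-\alpha>0$. The functions $u_r=\omega\cdot\nabla u(r\omega)$ and $\tau$ are smooth in $(r,\omega)$ up to $r=0$, hence so are $F/r^{n-1}$ and $G/r^n$. Therefore, as $r\to0$,
\begin{equation}\label{orders}
p,\ UG=O(r^{\gamma+1}),\qquad UF,\ UG'=O(r^{\gamma}),\qquad UF',\ UG''=O(r^{\gamma-1}).
\end{equation}
In particular, the last integral in \eqref{HR} exists and is finite:
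\[
J:=\int_B\Big(\frac{V}{r^2}-\frac{V'}{r}\Big)|\nabla u|^2dx=-\lim_{\eps\to0}\int_\eps^RU'F\,dr=\int_0^RUF'\,dr.
\]
Multiplying \eqref{key} by $U$ and integrating over $(0,R)$, we obtain
\begin{equation}\label{weighted}
\int_BV|\Delta u|^2dx\geq\int_BV\big(u_{rr}^2+2|\tau_r|^2\big)dx+(n-1)J-\int_0^RUG''\,dr.
\end{equation}
All terms are finite by \eqref{orders}, and equality holds for radial $u$.

\medskip
\noindent{\bf Proof of Theorem \ref{radial}:} For radial $u$ we have $\tau=0$ and $G=0$. By the equality in \eqref{weighted}, \eqref{HR} is then equivalent to \eqref{ray} for $h=u_r$. So statement 1 implies statement 3, by Lemma \ref{direct}. Conversely, every $h\in C_0^\infty(0,R)$ equals $u_r$ for $u(x)=-\int_{|x|}^Rh\,dr$. This function is constant near the origin and belongs to $C_0^\infty(B)$. So statement 3 implies statement 1, by Lemma \ref{converse}. \hfill$\Box$

\subsection{Non-radial functions}

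Since statement 4 contains statement 3, the following result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{nonradial}
Under \eqref{growth} and \eqref{cond}, statement 1 implies statement 4.
\end{theorem}

\noindent{\bf Proof:} On each ray, apply Lemma \ref{direct} to $u_r$ and to the $n$ components of $\tau$. Integrating over $S$ gives
\[
\int_BV\big(u_{rr}^2+2|\tau_r|^2\big)dx\geq\int_BW\big(u_r^2+2|\tau|^2\big)dx
=\int_BW|\nabla u|^2dx+\int_0^R\frac Wr\,G\,dr.
\]
In view of \eqref{weighted}, it remains to show that
\begin{equation}\label{last}
\int_0^RUG''\,dr\leq\int_0^R\frac Wr\,G\,dr.
\end{equation}
Since $rU''=V''-2V'/r+2V/r^2$, condition \eqref{cond} reads $U''\leq W/r$. As $G\geq0$,
\[
(U'G-UG')'=U''G-UG''\leq\frac Wr\,G-UG''.
\]
The right side is continuous, so we may integrate this over $(\eps,R)$ with either meaning of $V''$. Writing $U'G-UG'=(UG)'-2UG'$, we find
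\[
\int_\eps^RUG''\,dr\leq\int_\eps^R\frac Wr\,G\,dr+(UG)'(\eps)-2(UG')(\eps).
\]
By \eqref{orders}, $UG'\to0$ and $UG=o(r)$ at the origin. The mean value theorem therefore provides a sequence $\eps_j\to0$ with $(UG)'(\eps_j)\to0$. Passing to the limit along it gives \eqref{last}. \hfill$\Box$

\begin{remark}\rm
The best constants of \cite{GM} follow by applying Theorem \ref{main} to $(V,cW)$. Thus $\beta(V,W;R)$ is the best constant in front of $W$ in \eqref{H} and, under \eqref{growth}, in the radial form of \eqref{HR}. If moreover \eqref{cond} holds and $\beta(V,W;R)\geq1$, it is also the best constant in \eqref{HR} for all $u$, because \eqref{cond} persists when $W$ is increased.

For example, take $n\geq3$, $V=1$ and $W=(n-2)^2/(4r^2)$, with the positive solution $y=r^{1-n/2}$. The condition $(V/r)''\leq W/r$ becomes $8\leq(n-2)^2$, that is $n\geq5$, and \eqref{HR} is then \eqref{classical}.
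\end{remark}

\end{document}
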